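\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\SW}{\mathrm{SWAP}}

\begin{document}
\title{Critical rates for monitored quantum circuits and Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a ring of qudits evolving under a brickwork circuit of Haar random gates, in which each qudit is measured with probability $p$ after each layer. Above a critical rate $p_c$ the entanglement entropy stays bounded. The unmeasured wires form a bond percolation on the square lattice, which gives $p_c\le 1/2$. This bound is predicted to become sharp as the local dimension diverges, whereas simulations show a gap for qubits. We prove that $p_c<1/2$ for \emph{every finite} local dimension and every R\'enyi entropy of positive index, including the von Neumann entropy. Thus there is an interval of rates at which the unmeasured wires percolate, and yet an area law holds and mixed states purify in logarithmic time.
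\end{abstract}
\maketitle

\section{Introduction}

Monitored random circuits model the competition between unitary dynamics, which spreads entanglement, and measurement, which removes it. The transition between the two regimes was found in \cite{LCF18,SRN19}; see \cite{FKNV23} for a review. In the standard model, quantum systems of dimension $q$ (qudits) sit on a ring. Independent Haar random unitaries act on neighbouring pairs in a brickwork pattern, and between layers each qudit is measured with probability $p$. One follows the state conditioned on the outcomes. It is expected that there is a critical rate $p_c$ such that (a) for $p>p_c$ the entanglement entropy of an arc is bounded uniformly in its length and in time (\emph{area law}), and (b) for $p<p_c$ it eventually becomes proportional to the length. The same rate is expected to separate fast from slow purification of mixed states \cite{GH20}.

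Statement (a) for $p>1/2$ follows from an observation of Skinner, Ruhman and Nahum \cite{SRN19}. The gates are the vertices of a square lattice, the wires are its edges, and a measurement cuts a wire. The Schmidt rank of the final state is at most $q^k$ if an arc can be separated from its complement by cutting $k$ further wires. The unmeasured wires are subcritical for $p>1/2$ \cite{Kes80}, so $p_c\le 1/2$. For the logarithm of the rank, which is the R\'enyi entropy of index $0$, the transition is placed at exactly $1/2$ in \cite{SRN19}.

Replica calculations predict that the von Neumann entropy also has its transition at $1/2$ in the limit $q\to\infty$ \cite{BCA20,JYVL20}. For finite $q$ it has been believed since \cite{SRN19} that the two transitions are distinct, and simulations of qubits give $p_c\approx0.17$ \cite{ZGW20}. There is further support from a heuristic based on the quantum Hamming bound \cite{FVVY21} and from recursions on trees \cite{NRSR21}. Rigorous entanglement bounds were obtained in \cite{NLD22} for a related, specially designed architecture. For the standard Haar circuit we know of no rigorous bound better than $p_c\le1/2$.

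Here we prove that $p_c<1/2$ for every $q$. We start from the idea by which M\"uhlbacher \cite{Muh21} separated the critical point of random loop models from that of the dominating percolation. One colours red the open edges whose effect is cancelled locally, and shows by a uniform conditional estimate behind a buffer layer that red edges are plentiful. The general theory of such strict inequalities is due to Aizenman and Grimmett \cite{AG91}, and Li \cite{Li21} used it to pass the value $1/2$ in the Manhattan pinball problem. The new difficulty is that a Haar gate almost surely cancels nothing exactly.

Section \ref{sec:setting} defines the model and states the results, and Section \ref{sec:proof} proves them. Section \ref{sec:gen} treats other gate distributions, gives an application to quantum networks, and describes what the method leaves open.

\section{Setting and Result}\label{sec:setting}

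Let $q\ge2$, let $n\ge4$ be even and let $t\ge1$. Place a copy of $\mathbb C^q$ at each site of $\Z/n\Z$ and start from any product state. For $1\le s\le t$, layer $s$ applies a gate $U_{(x,s)}\in U(q^2)$ to the qudits $x,x+1$, for each $x$ with $x+s$ even. The gates are independent and Haar distributed. Before the first layer and after every layer, each qudit is measured in the standard basis, independently with probability $p$. The gates and the measurement locations form the \emph{realisation}, whose law is $\P_p$.

Given the realisation, let $\psi_m$ be the unnormalised final vector for the record of outcomes $m$. This record has Born probability $\|\psi_m\|^2$. For a proper non-empty arc $A\subset\Z/n\Z$, let $\lambda_1(m)\ge\lambda_2(m)\ge\dots$ be the eigenvalues of the reduced state of $\psi_m/\|\psi_m\|$ on $A$. The mean R\'enyi entropy and the mean Schmidt tail are
\begin{equation}
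S_\alpha(A)=\sum_m\frac{\|\psi_m\|^2}{1-\alpha}\log\sum_j\lambda_j(m)^\alpha,
\qquad
T_A(\chi)=\sum_m\|\psi_m\|^2\sum_{j>\chi}\lambda_j(m).
\end{equation}
The cases $\alpha=1$ (von Neumann entropy) and $\alpha=\infty$ are defined by continuity. The \emph{critical rate} is
\begin{equation}
p_c(q,\alpha)=\inf\Big\{p_0\in[0,1]:\ \sup_{n,t,A}\E_p S_\alpha(A)<\infty\ \text{ for all }p\in(p_0,1]\Big\}.
\end{equation}

\begin{thm}\label{thm:main}
For all $q\ge2$ and all $\alpha\in(0,\infty]$ we have $p_c(q,\alpha)<1/2$.
\end{thm}

We deduce this from a more precise statement.

\begin{thm}\label{thm:tail}
For all $q\ge2$ and $a>0$ there are $\delta,c,C>0$ such that the following holds for all $p\ge1/2-\delta$ and all $n,t$.
\begin{enumerate}
\item[(i)] For every arc $A$ there is a random integer $\chi_0\ge1$ with $\P_p(\log\chi_0>k)\le Ce^{-ck}$ for all $k$, such that $T_A(\chi)\le\chi^{-a}$ for all integers $\chi\ge\chi_0$.
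\item[(ii)] Start the circuit from an arbitrary mixed state, and let $\lambda_{\max}$ be the largest eigenvalue of the normalised final state. The mean of $1-\lambda_{\max}$ over outcomes and realisations is at most $Cne^{-ct}$.
\end{enumerate}
\end{thm}

Together with Kesten's theorem \cite{Kes80}, this gives an interval on which percolation and entanglement disagree.

\begin{cor}
For every $q\ge2$ there is $p_1<1/2$ such that, for all $p\in(p_1,1/2)$:
\begin{itemize}
\item the mean von Neumann entropy of an arc is bounded uniformly in $n,t,A$, and every initial state purifies in time $O(\log n)$;
\item the unmeasured wires of the infinite brickwork contain an infinite cluster almost surely.
\end{itemize}
\end{cor}

Part (i) also gives $\E_pT_A(\chi)\le C'\chi^{-c'}$. A unit vector can be approximated by a matrix product state of bond dimension $\chi$, with squared error at most twice the sum of its Schmidt tails over the $n-1$ cuts \cite[Lemma 1]{VC06}. Hence on this interval a bond dimension polynomial in $n$ gives an inverse polynomial mean error.

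\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Intuition}
Suppose that a gate is exactly the identity $I$ or the swap, and that one of its wires is measured. The measurement then passes through the gate and cuts a second wire, which percolation counts as open. Such wires will be our red edges.

A Haar gate can only be $\e$-close to $I$ or $\SW$, and an almost cut wire cannot be treated as a wire that is cut with high probability. Indeed, sufficiently many weakly entangled pairs in parallel can be converted into a Bell pair with certainty \cite{Nie99}. A chain of such bundles carries entanglement over any distance, although every Bernoulli dilution disconnects it.

We therefore control \emph{how many} red edges are used. Proposition \ref{pro:main} says that at $p=1/2$ a large rectangle can usually be cut using at most $M_0$ red edges, where $M_0$ does not depend on $\e$. We may then choose $\e$ after $M_0$. An expansion of two copies of the circuit bounds the total leakage through the selected edges by a convergent sum over lattice animals. The percolation input concerns a single scale, so it persists for $p$ slightly below $1/2$.

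\subsection{Preliminary reductions}
First we deduce Theorem \ref{thm:main} from Theorem \ref{thm:tail}(i). Since $S_\alpha$ is non-increasing in $\alpha$, we may assume $\alpha<1$. Take $a=2/\alpha$. For $\chi\ge\chi_0$, the H\"older and Jensen inequalities give
\[
\sum_m\|\psi_m\|^2\sum_{\chi<j\le2\chi}\lambda_j(m)^\alpha\le\chi^{1-\alpha}T_A(\chi)^\alpha\le\chi^{-1}.
\]
Summing over $\chi=2^i\chi_0$, we see that the Born average of $\sum_j\lambda_j^\alpha$ is at most $\chi_0+2$. By Jensen's inequality $S_\alpha(A)\le(1-\alpha)^{-1}\log(\chi_0+2)$, whose expectation is uniformly bounded.

It remains to prove Theorem \ref{thm:tail}. Consider the graph whose vertices are the points $(x,s)\in(\Z/n\Z)\times\Z$ with $x+s$ even, and in which $(x,s)$ is joined to $(x\pm1,s+1)$. Vertices are gates and edges are wires. We extend the realisation to all $s\in\Z$ by independent copies, and call the gates with $1\le s\le t$ \emph{actual}. All four wires of an actual gate belong to the circuit. An edge is \emph{closed} if it is measured, and \emph{open} otherwise. The coordinates $((s+x)/2,(s-x)/2)$ identify the graph locally with $\Z^2$.

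Each vertex has two incoming and two outgoing edges. Each $\pi\in\{I,\SW\}$ pairs the incoming edges with the outgoing ones. Any given incoming edge and outgoing edge are paired by one of these two permutations. Fix $\e\in(0,1)$.
\begin{enumerate}
\item A vertex $v$ is \emph{weak of type} $\pi_v\in\{I,\SW\}$ if $\|U_v-\pi_v\|\le\e$ in operator norm. The type is unique, as $\|I-\SW\|=2$.
\item An open edge $e$ is \emph{red} if it has a weak endpoint whose type pairs $e$ with a closed edge. We fix one such endpoint and call it $v(e)$.
\end{enumerate}

Until the end of Subsection \ref{sub:piv} we work on $\Z^2$ with $p=1/2$. A \emph{crossing} is a self-avoiding path in the strip $\Z\times[0,\ell]$ from the bottom line to the top line, whose other (\emph{inner}) vertices lie on neither line. It divides the strip into a left and a right part.

\begin{pro}\label{pro:main}
There is an absolute constant $c_*>0$ with the following property. For all $\e\in(0,1)$ and $M_0\in\N$, and all $\ell\ge\ell_0(q,\e,M_0)$, with probability at least $1-(1-c_*)^{M_0}$ some set of at most $M_0$ red edges of the rectangle $[0,3\ell]\times[0,\ell]$ contains an edge of every open crossing in this rectangle.
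\end{pro}

We use three standard planar facts; see \cite[Chapter 3]{BR06}. Let $\omega$ be a finite set of edges of the strip. A dual path \emph{avoids} $\omega$ if it crosses none of its edges, and is \emph{closed} if it crosses only closed edges.
\begin{enumerate}
\item[(P1)] The set $\omega$ contains no crossing if and only if a dual path in the strip avoiding $\omega$ runs from the far left to the far right.
\item[(P2)] Otherwise $\omega$ has a leftmost crossing $\Gamma$, and all its crossings lie weakly to the right of $\Gamma$. Whether $\Gamma=\gamma$ depends only on the part of $\omega$ on or to the left of $\gamma$. The left face of each edge of $\Gamma$ is joined to the far left by a dual path avoiding $\omega$. The corresponding statements hold for rightmost crossings, and for lowest dual paths between two opposite boundary arcs of a lattice Jordan domain.
\item[(P3)] (Russo--Seymour--Welsh.) There is $c_1>0$ such that, for all large $k$, each of the following has probability at least $c_1$: a closed dual path traverses $[-1,4k+1]\times[0,k/2]$ from left to right; a closed dual circuit goes around a given square annulus of radii $k$ and $3k$.
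\end{enumerate}

We delete red edges in $M_0$ stages. Let $\rho\in(0,1/3]$ be a lower bound for the probability of being weak of either given type. On an enlarged probability space choose i.i.d.\ labels $\xi_v$, independent of the edge states, as follows. Each value $(j,\pi)$ with $1\le j\le M_0$ and $\pi\in\{I,\SW\}$ has probability $\rho/M_0$, and occurs only if $v$ is weak of type $\pi$. Otherwise $\xi_v=0$.

The \emph{right legs} of a crossing $\gamma$ at an inner vertex are the edges at that vertex which lie strictly to the right of $\gamma$, apart from their endpoints. Let $\omega_0$ be the set of open edges of the rectangle. If $\omega_{j-1}$ contains no crossing, put $\omega_j=\omega_{j-1}$. Otherwise let $\Gamma_j$ be its leftmost crossing, and call an inner vertex $v$ of $\Gamma_j$ \emph{$j$-effective} if
\begin{itemize}
\item $\xi_v=(j,\pi)$ for some $\pi$,
\item all right legs of $\Gamma_j$ at $v$ are closed, and
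\item $\pi$ pairs some right leg with an edge of $\Gamma_j$.
\end{itemize}
We obtain $\omega_j$ from $\omega_{j-1}$ by deleting the edges of $\Gamma_j$ that are paired in this way at $j$-effective vertices. All deleted edges are red. Although many are deleted, few are needed.

\begin{lem}\label{lem:few}
If $\omega_j$ contains no crossing, then some set of at most $j$ red edges of $\omega_0$ contains an edge of every crossing in $\omega_0$.
\end{lem}

\begin{proof}
Say that a face has \emph{cost at most $j$} if it is joined to the far left by a dual walk that crosses at most $j$ edges of $\omega_0$, all of them red. We show by induction that this holds for every face joined to the far left by a dual path avoiding $\omega_j$.

This is clear if the path avoids $\omega_0$. Otherwise let $e$ be the last edge of $\omega_0$ that it crosses. This edge was deleted at some stage $i\le j$, so it lies on $\Gamma_i$. By (P2) and induction, its left face has cost at most $i-1$. Both faces of $e$ therefore have cost at most $i$, and so does the end of the path. Now apply (P1).
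\end{proof}

\subsection{A spatial Markov property}
The deletion rule looks at right legs, so the configuration to the right of $\Gamma_j$ is not independent of the past. The next lemma identifies changes that the past cannot detect.

\begin{lem}\label{lem:markov}
Suppose that $\Gamma_j$ exists and equals $\gamma$. Change the states of some edges strictly to the right of $\gamma$, and the labels of some vertices on or to the right of $\gamma$. Suppose that afterwards every relabelled vertex, and every endpoint on $\gamma$ of a changed edge, has label $0$ or a label $(j,\pi)$. Then $\Gamma_1,\dots,\Gamma_j$ are unchanged.
\end{lem}

\begin{proof}
The sets $\omega_i$ decrease, so the crossings $\Gamma_i$ move weakly to the right. At an $i$-effective vertex, at most one edge of $\omega_i$ lies on or to the right of $\Gamma_i$. No later crossing can pass through such a vertex. Hence, before the change, every $i$-effective vertex with $i<j$ lies strictly to the left of $\gamma$.

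We use induction on $i\le j$. If the deletions before stage $i$ are unchanged, then $\omega_{i-1}$ is unchanged on and to the left of $\Gamma_i$. By (P2), so is $\Gamma_i$. Now let $i<j$. A vertex of $\Gamma_i$ whose label or legs were changed lies on $\gamma$. It was not $i$-effective before the change, and its new label prevents it from being so afterwards. The deletions at stage $i$ are therefore unchanged as well.
\end{proof}

\subsection{Pivotal edges}\label{sub:piv}
For a crossing $\gamma$ in $[0,3\ell+1]\times[0,\ell]$, let $\Omega(\gamma)$ be the open region of $[0,4\ell]\times[0,\ell]$ to its right. A \emph{ray} is a self-avoiding dual path in $\Omega(\gamma)$ from the midpoint of an edge of $\gamma$ to the right side $\{4\ell\}\times[0,\ell]$, such that all edges it crosses inside $\Omega(\gamma)$ are closed. An edge of $\gamma$ is \emph{exposed} if a ray starts from it. The following is a form of Kesten's argument for finding many pivotal edges \cite{Kes80}.

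\begin{lem}\label{lem:exposed}
For every $N'\in\N$ and all sufficiently large $\ell$, uniformly in $\gamma$, at least $N'$ edges of $\gamma$ are exposed with probability at least $c_1/2$.
\end{lem}

\begin{proof}
By (P3), with probability at least $c_1$ there is a ray that stays at height at most $\ell/2$. In that case the lowest ray $\Lambda$ is \emph{low}, meaning that every curve in the closure of $\Omega(\gamma)$ from $\Lambda$ to the top side has $\ell^\infty$-diameter at least $\ell/2$. Indeed, such a curve must meet the first ray.

Condition on $\Lambda=\lambda$ for a low path $\lambda$, with endpoints $z\in\gamma$ and $w$ on the right side. Let $\Omega_\lambda$ be the Jordan domain formed by the part of $\Omega(\gamma)$ above $\lambda$. The edges with midpoint in $\Omega_\lambda$ are still independent and closed with probability $1/2$. Extend them to an auxiliary critical configuration on the whole plane.

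Suppose that the auxiliary configuration has a closed dual circuit $\sigma$ surrounding $z$ within distance $\ell/8$ of $z$. This circuit separates $z$ from $w$. The set $\sigma\cap\Omega_\lambda$ is a finite union of disjoint crosscuts, so one of them separates $z$ from $w$ in $\Omega_\lambda$. One end of this crosscut lies on $\lambda$. The other lies on $\gamma$, the top side or the right side. The right side is too far away, and the top side is excluded because $\lambda$ is low. So the crosscut ends on $\gamma$, and together with a part of $\lambda$ it forms a ray.

Disjoint circuits give different exposed edges. The number of disjoint annuli around $z$ available in (P3) tends to infinity with $\ell$, and they contain closed circuits independently, each with probability at least $c_1$. For large $\ell$, at least $N'$ of them do so with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:main}]
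Let $H=\{\Gamma_1=\gamma_1,\dots,\Gamma_j=\gamma_j\}$ have positive probability, and write $\gamma=\gamma_j$. By Lemma \ref{lem:few}, it suffices to show that for large $\ell$, uniformly in $j\le M_0$ and $H$,
\begin{equation}\label{eq:stage}
\P_{1/2}(\omega_j\text{ contains no crossing}\mid H)\ge c_*:=c_1/4 .
\end{equation}

\emph{A buffer layer.} Call a face of the strip \emph{near} if it has a corner on $\gamma$. Let $\gamma'$ be the rightmost crossing in the set of all edges of near faces. It lies in $[0,3\ell+1]\times[0,\ell]$, weakly to the right of $\gamma$. By (P2), the right face of an edge of $\gamma'$ is not near, so its left face is near. The near faces are connected through shared edges, so none of them lies to the right of $\gamma'$.

Consequently the edges of $\gamma'$ and the edges inside $\Omega(\gamma')$ lie strictly to the right of $\gamma$ and have no endpoint on it. By Lemma \ref{lem:markov}, $H$ does not depend on their states. So Lemma \ref{lem:exposed} applies to $\gamma'$ conditionally on $H$.

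Put $\theta=(\rho/(2M_0))^3$ and choose $N$ with $(1-\theta)^N\le1/2$. Take $N'$ so large that any $N'$ edges include $N$ which are at distance at least $10$ from one another and from the endpoints of $\gamma$. With conditional probability at least $c_1/2$ there are $N$ such exposed edges of $\gamma'$. Condition further on the states of the edges inside $\Omega(\gamma')$, and fix these $N$ edges.

\emph{A local event.} Let $e'$ be one of them and let $f$ be its left face. This face lies to the right of $\gamma$ and has a corner on $\gamma$. Not all its sides belong to $\gamma$, so it has a corner $u\in\gamma$ at which one of its sides is a right leg. The vertex $u$ is inner, by our choice of edges. Only one other edge at $u$ is of the same kind, incoming or outgoing, as this leg. Hence some $\pi\in\{I,\SW\}$ pairs the leg with an edge $e$ of $\gamma$. Consider the event that
\begin{itemize}
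\item $e'$ and all right legs at $u$ are closed,
\item $\xi_u=(j,\pi)$, and the other endpoints of these legs have label $0$.
\end{itemize}

On this event $e$ is deleted at stage $j$. Its right face is joined to the far right by a dual path avoiding $\omega_0$, which goes around $u$ to $f$, crosses $e'$ and follows a ray. Its left face is joined to the far left avoiding $\omega_{j-1}$, by (P2). So $\omega_j$ contains no crossing.

The event prescribes at most three edge states and three labels, and has unconditional probability at least $\theta$. By Lemma \ref{lem:markov}, resetting these variables to the prescribed values preserves $H$. The event therefore has probability at least $\theta$ given $H$ and all other variables. The $N$ events involve disjoint sets of variables, none of which is an edge inside $\Omega(\gamma')$. They all fail with conditional probability at most $(1-\theta)^N\le1/2$. This proves \eqref{eq:stage}.
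\end{proof}

\subsection{A two-copy expansion}
Fix a realisation of the circuit. We treat two bipartitions $\cH_A\otimes\cH_B$ of the final vector at once.
\begin{itemize}
\item For Theorem \ref{thm:tail}(i), the parts are the arc $A$ and its complement. Let $V_A$ and $V_B$ be the sets of gates of the last layer that act on a qudit of the respective part.
\item For Theorem \ref{thm:tail}(ii), purify the input with a reference system $\cH_A$, and let $\cH_B$ be the ring. Let $V_A$ be the first layer and $V_B$ the last. Then $T_A(1)$ is the Born average of $1-\lambda_{\max}$.
\end{itemize}

Let $\cR$ be a set of red edges, and let $Z$ be a set of actual gates, which we call \emph{erased}. Let $D$ consist of the actual, non-erased gates of the form $v(e)$ with $e\in\cR$. For $F\subseteq D$ define a graph $G_F$ on the actual, non-erased gates. It contains all open edges between them, except the edges $e\in\cR$ with $v(e)\notin F$.

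A component is \emph{spanning} if it meets both $V_A$ and $V_B$. We call $F$ \emph{connecting} if it is contained in a single spanning component of $G_F$. Put
\[
W=\sum_{F\text{ connecting}}(2\e)^{|F|}.
\]

\begin{lem}\label{lem:exp}
For every integer $\chi\ge q^{4|Z|}$ we have $T_A(\chi)\le3\chi^2W$.
\end{lem}

The proof uses the norm of the exterior square, which is the concurrence up to a constant. It has the same homogeneity as the Born weight, so we never divide by $\|\psi_m\|^2$. Exterior squares were used for the purification of quantum trajectories in \cite{BFPP19}. Cluster expansions on two copies are familiar from Gibbs states; see for example \cite{KGK14}.

\begin{proof}
For $\phi\in\cH_A\otimes\cH_B$ with squared Schmidt coefficients $\mu_1\ge\mu_2\ge\dots$, put $\tau_\chi(\phi)=\sum_{j>\chi}\mu_j$. This is the squared distance from $\phi$ to the vectors of Schmidt rank at most $\chi$, and $T_A(\chi)=\sum_m\tau_\chi(\psi_m)$.

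Let $\mathsf S$ exchange two copies of $\cH_A$, and put $\phi\wedge\phi'=\frac12(1-\mathsf S)(\phi\otimes\phi')$. This is bilinear and has norm at most $\|\phi\|\|\phi'\|$. Moreover
\begin{equation}\label{eq:wedge}
2\|\phi\wedge\phi\|^2=\Big(\sum_j\mu_j\Big)^2-\sum_j\mu_j^2\ge\tau_1(\phi)^2,
\end{equation}
and $\phi\wedge\phi=0$ when $\phi$ is a product vector.

If the gates are replaced by arbitrary operators $X_v$, the final vectors $\psi_m(X)$ are linear in each $X_v$. Recording a measurement is an isometry, so $\sum_m\|\psi_m(X)\|^2\le\prod_v\|X_v\|^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\sum_m\|\psi_m(X)\wedge\psi_m(X')\|\le\prod_v\|X_v\|\,\|X'_v\|.
\end{equation}

\emph{Step 1: erased gates.} Expand each gate in $Z$ into its $q^4$ terms $U_{ij}|i\rangle\langle j|$ in the standard basis. Each term has norm at most $1$ and factorises over the four wires. This writes $\psi_m$ as a sum of at most $\chi$ vectors $\psi_m^z$. Approximating each of them by a product vector and using \eqref{eq:wedge}, we get
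\[
\tau_\chi(\psi_m)\le\chi\sum_z\tau_1(\psi^z_m)\le\sqrt2\,\chi\sum_z\|\psi_m^z\wedge\psi_m^z\|.
\]
It suffices to show, for each fixed $z$, that
\begin{equation}\label{eq:goal}
\sum_m\|\psi_m^z\wedge\psi_m^z\|\le2W.
\end{equation}
By \eqref{eq:cs} we may assume $W<1$. In particular the empty set is not connecting.

\emph{Step 2: weak gates.} For $S\subseteq D$, let $\psi_m^{z,S}$ be obtained from $\psi_m^z$ by replacing $U_v$ with $\pi_v$ for all $v\in D\setminus S$. Every wire between non-erased gates that is missing from $G_S$ now carries a rank-one projector. Either it is measured, or we can copy onto it the projector of the measured wire with which it is paired.

The circuit thus factorises over the components of $G_S$. If none of them is spanning, then $\psi_m^{z,S}$ is a product across $\cH_A\otimes\cH_B$. In the first setting this uses that the input is a product state. In the second, the operator applied to the ring has rank at most one.

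The vector $\psi_m^z\wedge\psi_m^z$ is linear in each operator $U_v\otimes U_v$. For $v\in D$ write
\[
U_v\otimes U_v=\pi_v\otimes\pi_v+E_v,\qquad E_v=(U_v-\pi_v)\otimes U_v+\pi_v\otimes(U_v-\pi_v).
\]
This gives $\psi_m^z\wedge\psi_m^z=\sum_{F\subseteq D}\Phi_m(F)$, where $\Phi_m(F)$ has $E_v$ at $v\in F$ and $\pi_v\otimes\pi_v$ at $v\in D\setminus F$. Since
\[
\Phi_m(F)=\sum_{S\subseteq F}(-1)^{|F\setminus S|}\,\psi_m^{z,S}\wedge\psi_m^{z,S},
\]
the term $\Phi_m(F)$ vanishes unless $G_F$ has a spanning component.

For disjoint $F_0,F_1\subseteq D$, call $\cC=\{F\subseteq D:F\supseteq F_1,\ F\cap F_0=\emptyset\}$ a \emph{cylinder with base} $F_1$. Summing over $\cC$ restores $U_v\otimes U_v$ on $D\setminus(F_0\cup F_1)$. Splitting each $E_v$ with $v\in F_1$ into its two terms and applying \eqref{eq:cs} yields
\begin{equation}\label{eq:cyl}
\sum_m\Big\|\sum_{F\in\cC}\Phi_m(F)\Big\|\le(2\e)^{|F_1|}.
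\end{equation}

\emph{Step 3: inclusion--exclusion.} For a connecting set $F'$, let $K(F')$ be the component of $G_{F'}$ containing it. Let $\cC(F')$ be the family of all $F$ such that $K(F')$ is a component of $G_F$ and $F\cap K(F')=F'$. This is a cylinder with base $F'$. Its forbidden set consists of $(D\cap K(F'))\setminus F'$ and the gates $v(e)$ for the edges $e$ of $G_D$ leaving $K(F')$.

If $K$ is a spanning component of $G_F$, then it is also a component of $G_{F\cap K}$. So $F\cap K$ is connecting and $F\in\cC(F\cap K)$. The cylinders $\cC(F')$ therefore cover all non-zero terms.

If several distinct cylinders $\cC(F')$ have a common element, their sets $K(F')$ are distinct components of one graph, so their bases are disjoint. Their intersection is then a cylinder whose base is the disjoint union of the bases. By inclusion--exclusion and \eqref{eq:cyl}, the left side of \eqref{eq:goal} is at most
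\[
\prod_{F'\text{ connecting}}\big(1+(2\e)^{|F'|}\big)-1\le e^W-1\le2W.\qedhere
\]
\end{proof}

\subsection{Reduction to lattice animals}\label{sub:animals}
We now prove Theorem \ref{thm:tail}. Let $L=4\ell$, where $\ell$ will depend only on $q$ and $a$. We will have $p\ge1/4$.

If $n<10L$, then (i) holds with $\chi_0=q^{10L}$. Part (ii) holds too, because a round in which all qudits are measured purifies the state, and each round has this property with probability at least $4^{-10L}$. So assume $n\ge10L$.

Partition $\Z/n\Z$ into arcs with lengths in $[L,2L)$, and $\Z$ into intervals of length $L$. The resulting cells of vertices are \emph{blocks}. The row of blocks containing layer $t$ is the \emph{top row}. Each block is adjacent to its eight neighbours, and $B^+$ denotes the union of $B$ and its neighbours. Distances between blocks refer to this adjacency.

Call $B$ \emph{good} if there is a set $\cR_B$ of at most $M$ red edges inside $B^+$ such that every open path from $B$ to the complement of $B^+$ uses one of them. Otherwise $B$ is \emph{bad}. This depends only on the gates in $B^+$ and the edges touching $B^+$. Blocks at mutual distance at least $4$ are therefore independent.

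\subsubsection*{Choice of constants}
Use the $\Z^2$ coordinates on $B^+$. A vertex of $B$ lies in a square of the grid $\ell\Z^2$, and the concentric square of side $3\ell$ is contained in $B^+$. A path leaving the larger square traverses one of four $3\ell\times\ell$ or $\ell\times3\ell$ rectangles in the short direction. The number of such rectangles in $B^+$ with corners on the grid is at most an absolute constant $K_0$. So $B$ is good with $M=K_0M_0$ if the event of Proposition \ref{pro:main} holds in all of them. By reflection symmetry the proposition applies to both orientations.

We choose the constants in the following order.
\begin{enumerate}
\item Let $\eta=2^{-1200}$. Choose $M_0$ with $K_0(1-c_*)^{M_0}<\eta$, and put $M=K_0M_0$.
\item Put $Q=q^{720M}$ and $\kappa=Q^{-2(a+3)}$.
\item Choose $\e>0$ with $2^{10}e\,(18M\e)^{1/18}\le\kappa/2$.
\item Choose $\ell\ge\ell_0(q,\e,M_0)$.
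\end{enumerate}
The event in Proposition \ref{pro:main} depends on finitely many edges and gates. It is preserved by closing edges, since a red edge then stays red or becomes closed. Its probability is thus continuous and non-decreasing in $p$. Hence there is $\delta\in(0,1/4)$ such that
\begin{equation}\label{eq:bad}
\P_p(B\text{ is bad})\le\eta\qquad\text{for all blocks $B$ and all }p\ge1/2-\delta.
\end{equation}
Fix a set $\cR_B$ for each good block, and let $\cR$ be their union. Whatever $Z$ is, each block contains at most $9M$ gates of $D$.

\subsubsection*{Two estimates}
An \emph{animal} is a finite connected set of blocks. At most $64^k$ animals of size $k$ contain a given block, as one sees by walking around a spanning tree. An animal is \emph{dirty} if at least half of its blocks are bad. Any $k/2$ blocks include $k/98$ at mutual distance at least $4$. By \eqref{eq:bad}, an animal $\cA$ of size $k$ satisfies
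\begin{equation}\label{eq:dirty}
\P_p(\cA\text{ is dirty})\le2^k\eta^{k/98}\le2^{-11k}.
\end{equation}

The \emph{trace} of a component of $G_F$ is the animal formed by the blocks that it meets. Suppose that $F$ lies in a component whose trace $\cA$ has size $k\ge10$ and is not dirty. For each good $B\in\cA$ the component leaves $B^+$. So it uses some $e\in\cR_B$, and $v(e)\in F\cap B^+$. A gate lies in $B^+$ for nine blocks $B$, whence $|F|\ge k/18$. Also $F$ is a subset of the at most $9Mk$ gates of $D$ in $\cA$. The total contribution to $W$ of all such $F$, for a given $\cA$, is therefore at most
\begin{equation}\label{eq:weight}
(18M\e)^{k/18}\Big(1+\frac1{9M}\Big)^{9Mk}\le2^{-10k}(\kappa/2)^k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tail}(ii)]
We may assume $k_0:=\lceil t/L\rceil\ge10$. Take $Z=\emptyset$. The trace of a spanning component has size at least $k_0$ and contains one of the at most $n$ blocks of the top row. By \eqref{eq:dirty}, outside an event of probability at most $2n2^{-k_0}$, no such animal is dirty. In that case \eqref{eq:weight} gives $W\le n2^{-k_0}$. Since $T_A(1)\le1$, Lemma \ref{lem:exp} yields $\E_pT_A(1)\le5n2^{-t/L}$.
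\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}(i)]
Let $o_1,o_2$ be the gates of the last layer acting on the end qudits of $A$. Let $O$ be the set of the one or two blocks containing them. The coordinate $x$ changes by one along each edge, so a path from $V_A$ to $V_B$ passes through the $x$-coordinate of $o_1$ or $o_2$. Hence:
\begin{enumerate}
\item[($*$)] A spanning component with trace $\cA$ contains a gate of the last layer whose block is at distance less than $|\cA|$ from $O$.
\end{enumerate}
Call an animal $\cA$ \emph{anchored} if it contains a block at distance less than $|\cA|$ from $O$. There are at most $8k^264^k\le2^{10k}$ anchored animals of size $k$. Let $R$ be the least integer $R\ge10$ such that no anchored animal of size at least $R$ is dirty. By \eqref{eq:dirty},
\begin{equation}\label{eq:R}
\P_p(R>k)\le2^{1-k}\qquad(k\ge10).
\end{equation}

Fix an integer $r\ge R$. We erase a few gates so that all spanning components have traces of size at least $r$. Let $\cT_r$ be the set of blocks of the top row within distance $r$ of $O$, so that $|\cT_r|\le5r$. Let $\cK$ be the union of $\cT_r$ and all connected components of bad blocks that meet $\cT_r$.

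An animal inside $\cK$ containing a block of $O$ is anchored and has at most $5r$ good blocks. Its size is thus less than $10r$. Every component of $\cK$ contains a block of $O$, so $|\cK|\le20r$. Let $\cK^+$ consist of the at most $180r$ blocks that are in $\cK$ or adjacent to it. Let $Z$ consist of
\begin{itemize}
\item the gates of the last layer in the blocks of $\cT_R$, and
\item the actual gates $v(e)$ with $e\in\cR_B$, for good blocks $B\in\cK^+$.
\end{itemize}
Then $|Z|\le5LR+180Mr$.

Suppose that some $G_F$ has a spanning component whose trace $\cA$ has size less than $r$. Let $B_0\in\cT_r$ be the block given by ($*$). The gate in ($*$) is not erased, so $B_0\notin\cT_R$ and $|\cA|>R\ge10$. The component cannot meet a good block $B\in\cK^+$. Otherwise it would leave $B^+$ using an edge of $\cR_B$, and these edges have been removed.

It follows that $B_0$ is bad and, by connectedness, that all blocks of $\cA$ are bad and lie in $\cK$. Then $\cA$ is anchored and dirty, and has size greater than $R$. This is a contradiction.

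All traces of spanning components are therefore anchored and of size at least $r$, and so are not dirty. By \eqref{eq:weight}, $W\le\sum_{k\ge r}(\kappa/2)^k\le\kappa^r$. Lemma \ref{lem:exp} now gives
\begin{equation}\label{eq:final}
T_A(\chi)\le3\chi^2\kappa^r\qquad\text{whenever } r\ge R\ \text{ and }\ \chi\ge q^{20LR}Q^r .
\end{equation}

Put $\chi_0=(q^{20L}Q)^{2R}$. For $\chi\ge\chi_0$, let $r$ be the least integer with $Q^r\ge\chi^{1/2}$. Then $r\ge R$ and $q^{20LR}Q^r\le q^{20LR}Q\chi^{1/2}\le\chi$. Moreover $\kappa^r\le\chi^{-a-3}$, so \eqref{eq:final} gives $T_A(\chi)\le\chi^{-a}$. Finally, $\log\chi_0$ is a constant multiple of $R$, and has an exponential tail by \eqref{eq:R}.
\end{proof}

\section{Generalisations}\label{sec:gen}

\subsection{Other gate distributions}
We used Haar measure only to know that both types of weak gate have positive probability. A rank-one projector also passes through a single-qudit unitary and remains of rank one. The theorems therefore hold, with the same proof, for i.i.d.\ gates whose support contains a gate $u_1\otimes u_2$ and a gate $(u_3\otimes u_4)\SW$, where the $u_i$ are single-qudit unitaries.

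\subsection{Entanglement percolation}
In the networks of Ac\'in, Cirac and Lewenstein \cite{ACL07}, each edge of a graph carries a pure state shared by its endpoints. The aim is to produce a Bell pair between distant vertices by local operations and classical communication. Their protocols succeed when the edge states are sufficiently entangled. As a by-product, our expansion shows that \emph{every} protocol fails below a positive amount of entanglement.

\begin{pro}
Let a finite graph have maximal degree at most $\Delta$, and let each edge state be within distance $\e\le1/(4\Delta^2)$ of a unit product vector. After any finite protocol of local operations and classical communication, two qubits held at vertices $x,y$ at distance $r\ge1$ have fidelity at most $1/2+2^{1-r}$ with a Bell state.
\end{pro}

\begin{proof}
Refine the protocol by measuring all discarded systems and recording all outcomes. Each branch $m$ then applies a product of local operators and leaves an unnormalised two-qubit vector $\psi_m$. This vector is multilinear in the edge states, and \eqref{eq:cs} holds with edge states in place of gates.

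Expand two copies of each edge state around the product vector, as in Step 2 of Lemma \ref{lem:exp}. The term of an edge set $F$ vanishes unless $F$ connects $x$ to $y$. Sorting the sets $F$ by the edge set $F'$ of the component of $x$ partitions them into cylinders with bases $F'$. There are at most $\Delta^{2k}$ choices of $F'$ with $k$ edges. So \eqref{eq:cyl} gives
\[
\sum_m\|\psi_m\wedge\psi_m\|\le\sum_{k\ge r}(2\e\Delta^2)^k\le2^{1-r}.
\]
The squared overlap of $\psi_m$ with a Bell state is at most $\frac12(\sqrt{\mu_1}+\sqrt{\mu_2})^2=\frac12\|\psi_m\|^2+\|\psi_m\wedge\psi_m\|$. Summing over $m$ completes the proof.
\end{proof}

\subsection{The size of the gap}
Our gap $\delta$ is extremely small and says nothing about the numerical value $0.17$. It depends on $\alpha$ when $\alpha<1$, so we do not decide whether all positive indices have the same critical rate. Nor do we prove that $p_c(q,\alpha)>0$, or that it tends to $1/2$ as $q\to\infty$.

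\subsection{Higher dimensions}
Lemma \ref{lem:exp} does not use planarity, but Proposition \ref{pro:main} does. For circuits in two or more spatial dimensions one would need to control the number of red edges required to cut critical percolation in dimension at least three. We do not have such a bound, and our proof does not cover these circuits.

\end{document}
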